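\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\GP}{\Gamma_{\mathtt P}}
\newcommand{\GD}{\Gamma_{\mathtt D}}
\newcommand{\OP}{\Omega_{\mathtt P}}
\newcommand{\OO}{\Omega_{\mathtt{Op}}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\pth}{pth}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\title{Cancelling mixed vertices in directed graph complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
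\maketitle

\begin{abstract}
Markl and Voronov proved that, for a dioperad built from two Koszul operads
by a replacement rule, the directed graph complex of the quadratic dual is a
minimal model of the associated PROP. We give a short proof, in which each
vertex with several inputs and several outputs cancels against a single edge.
It uses no $\frac12$PROPs and no Koszulness criterion for dioperads or
properads.
\end{abstract}

\section*{Introduction}

The cohomology of a graph complex is usually very hard to compute. Complexes
of graphs with a flow are an exception. M.~Kontsevich \cite{Ko} found that the
one attached to Lie bialgebras has cohomology only on trivalent graphs.
M.~Markl and A.A.~Voronov \cite{MV} extended this to every dioperad $D$
obtained from Koszul operads $\cP$ and $\cQ$ by a replacement rule: the complex
$\OP(D^!)$ of graphs decorated by the dual of $D^!$ is a minimal model of the
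PROP generated by $D$. This is the main result of their paper, the last theorem
of its Section~6. It does not follow formally from the Koszulness of $D$,
because passing from trees to graphs is not an exact functor
\cite[Section~5.6]{MeVa}.

The proof in \cite{MV} degenerates $D$ to a $\frac12$PROP. It shows that the
functor from $\frac12$PROPs to PROPs is exact, sets up Koszul duality for
$\frac12$PROPs, and compares this with Koszul duality for dioperads. The
required acyclicity then comes from a criterion of W.L.~Gan
\cite[Proposition~5.9(c)]{Gan}. A second route goes through B.~Vallette's
Koszul duality and distributive laws for properads
\cite[Proposition~8.4]{Va}; see \cite[Proposition~50]{MeVa}. More recently,
A.~Khoroshkin \cite{Kh} used a sequence of filtrations to obtain a criterion in
terms of Koszul twisted associative algebras and their modules. It applies to
Lie bialgebras, and also to examples outside the present setting.

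Our proof works in the graph complex itself. Call a vertex \emph{mixed} if it
has several inputs and several outputs. One of its splittings puts all inputs
below the new edge and all outputs above it; we call such an edge a
\emph{neck}. This component of the differential is invertible
(Proposition~\ref{dual}). Hence mixed vertices cancel against necks, and we may
discard every graph containing either (Proposition~\ref{cancel}). What remains
is a forest of coproducts followed by a forest of products, and the K\"unneth
formula finishes the proof (Theorem~\ref{main}). Apart from the definitions of
the bar and cobar constructions, only elementary homological algebra is used.
The Koszulness of $\cP$ and $\cQ$ enters at the last step, so we also obtain a
formula for the homology when they are not Koszul.

Several ingredients are borrowed. Filtering by the number of directed paths is
Kontsevich's idea \cite{Ko}, which we know through \cite{MV}.
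Proposition~\ref{dual} is Gan's \cite[Proposition~5.9(b)]{Gan}; we prove it so
that no work is left in a citation. That proof is modelled on the treatment of
operadic distributive laws in \cite{Ma} and \cite[Section~8.6]{LV}, and uses
the acyclic cubes of marked edges familiar from bar--cobar duality
\cite[Theorem~3.2.16]{GK}. Our contribution is the direct reduction in
Proposition~\ref{cancel}, which replaces both the theory of $\frac12$PROPs and
Gan's criterion.

\medskip\noindent
\textbf{Contents:}
\ref{s:graphs}.~Graphs and free PROPs.
\ref{s:rules}.~Replacement rules.
\ref{s:dual}.~Quadratic duality.
\ref{s:cancel}.~From graphs to layered graphs.
\ref{s:minimal}.~Minimal models.
\ref{s:classical}.~Commutative and ribbon graphs.

\section{Graphs and free PROPs}\label{s:graphs}

The ground field has characteristic zero. Thus homology commutes with tensor
products (K\"unneth) and with coinvariants of finite groups (Maschke). We also
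use that a complex with a finite filtration is acyclic if its associated graded
complex is. Signs are given by the Koszul rule, and none will have to be
computed.

An \emph{$(m,n)$-graph} is a finite directed graph without directed cycles,
with $m\ge1$ labelled output legs and $n\ge1$ labelled input legs. Every vertex
$v$ has at least one input, at least one output, and valence $|v|\ge3$. Graphs
may be disconnected, and a component may be a single edge without vertices. The
flow goes upwards. A \emph{tree} is a connected graph of genus zero with at
least one vertex.

A \emph{bicollection} $E$ is a family of graded
$(\Sigma_m,\Sigma_n)$-bimodules $E(m,n)$, where $m,n\ge1$ and $m+n\ge3$. Write
$E(v):=E(\Out(v),\In(v))$. The free PROP on $E$ is
\[
\GP(E)=\bigoplus_G\Big(\bigotimes_{v\in G}E(v)\Big)_{\Aut(G)},
\]
where $G$ runs over isomorphism classes of graphs. The free dioperad $\GD(E)$
is the same sum over trees, which have no nontrivial automorphisms. We omit the
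units of operads and dioperads. The PROP generated by a dioperad $D$ is denoted
$F_1(D)$. The functor $F_1$ is left adjoint to the forgetful functor, so
$F_1(D)$ has the same generators and relations as $D$.

\begin{definition}
A vertex is a \emph{product} if it has one output, and a \emph{coproduct} if it
has one input. These are the two \emph{kinds} of \emph{pure} vertices. All
other vertices are \emph{mixed}. A graph is \emph{pure} if all its vertices
are. A \emph{neck} is an edge from a product to a coproduct, and a
\emph{bridge} is an edge from a coproduct to a product.
\end{definition}

\begin{center}
\setlength{\unitlength}{1.3pt}
\begin{picture}(110,48)(0,-12)
\put(0,0){\line(1,1){10}}
\put(20,0){\line(-1,1){10}}
\put(10,10){\line(0,1){15}}
\put(10,25){\line(1,1){10}}
\put(10,25){\line(-1,1){10}}
\put(10,10){\circle*{3}}
\put(10,25){\circle*{3}}
\put(10,-8){\makebox(0,0){\small a neck}}
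\put(80,0){\line(0,1){10}}
\put(80,10){\line(-1,1){10}}
\put(70,20){\line(0,1){15}}
\put(80,10){\line(1,1){15}}
\put(105,15){\line(-1,1){10}}
\put(105,0){\line(0,1){15}}
\put(95,25){\line(0,1){10}}
\put(80,10){\circle*{3}}
\put(95,25){\circle*{3}}
\put(88,-8){\makebox(0,0){\small a bridge}}
\end{picture}
\end{center}

In an $(m,n)$-tree we have
\begin{equation}\label{count}
m-1=\sum_v(|\Out(v)|-1),\qquad n-1=\sum_v(|\In(v)|-1).
\end{equation}
So a tree has one output exactly when all its vertices are products, and one
input exactly when all its vertices are coproducts.

The \emph{degree} of a graph $G$ is $\sum_v(|v|-3)$, and its \emph{weight} is
$\sum_v(|v|-2)$. There are finitely many $(m,n)$-graphs of each weight. To
\emph{split} a vertex is to replace it by a two-vertex tree. This preserves the
weight and lowers the degree by one. Let $\pth(G)$ be the number of directed
paths from an input leg to an output leg. Let $\size(G)$ be the number of
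vertices, with mixed vertices counted twice.

\begin{lemma}\label{split}
Let $G'$ be obtained from $G$ by splitting a vertex $v$, and let $e$ be the new
edge.
\begin{enumerate}
\item[(a)] If $e$ is a neck, then $\pth(G')=\pth(G)$ and $\size(G')=\size(G)$.
\item[(b)] If $e$ is a bridge, then $\pth(G')<\pth(G)$.
\item[(c)] If $e$ joins pure vertices of the same kind, then
$\pth(G')=\pth(G)$ and $\size(G')>\size(G)$.
\item[(d)] If an end of $e$ is mixed, then $\pth(G')\le\pth(G)$ and
$\size(G')>\size(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ go from $u$ to $w$. Contracting $e$ embeds the set of paths of $G'$
into that of $G$. It misses precisely the paths that enter $v$ by an input of
$w$ and leave by an output of $u$. Any input and any output of $v$ lie on a
common path from leg to leg. Hence some path is missed if and only if $u$ has
an output other than $e$ and $w$ has an input other than $e$. This holds
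in~(b) and fails in (a) and~(c).

The contribution of $v$ to the size changes from $2$ to $1+1$ in~(a), from $1$
to $1+1$ in~(c), and from at most $2$ to at least $3$ in~(d).
\end{proof}

\section{Replacement rules}\label{s:rules}

Let $\cP$ and $\cQ$ be quadratic operads in the sense of \cite{GK}, with
finite-dimensional spaces $U$ and $V$ of binary generators in degree zero, and
with relations $R$ and $S$. We place $\cP(n)$ in biarity $(1,n)$ and $\cQ(m)$
in biarity $(m,1)$. To \emph{decorate} a pure graph is to attach elements of
$\cP$ to its products and elements of $\cQ$ to its coproducts.

Put $E:=U\oplus V$. The space $\GD(E)(2,2)$ is the direct sum of the span of
trees with a neck and the span of trees with a bridge. Let $\lambda$ be a
$(\Sigma_2,\Sigma_2)$-equivariant map from the first summand to the second, and
define
\[
D=D_\lambda:=\GD(E)\big/\big(R,\ S,\ x-\lambda(x)\big),
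\]
where $x$ runs over the first summand. By \eqref{count}, $D(1,n)=\cP(n)$ and
$D(m,1)=\cQ(m)$.

Call a pure graph \emph{normal} if all its internal edges are bridges. The
decorated normal trees form the bicollection denoted $\cP\,\Box\,\cQ^{\op}$ in
\cite{Gan,MV}. Composition in $D$ assigns a \emph{value} to every decorated
pure tree, and in particular defines a map
\[
\varphi:\cP\,\Box\,\cQ^{\op}\longrightarrow D.
\]

\begin{lemma}\label{rewrite}
Let $T_0$ be a subtree of a decorated pure tree $T$. The value of $T_0$ is a
linear combination of values of decorated normal trees. If $T_0$ contains a
neck, these trees can be chosen so that substituting any of them for $T_0$
lowers $\pth(T)$.
\end{lemma}

\begin{proof}
Express the decorations of $T_0$ in terms of the generators. Necks remain
necks, and $\pth(T)$ is unchanged by Lemma~\ref{split}(c). If $T_0$ has a neck,
apply $\lambda$ there. This contracts the neck and splits the resulting vertex
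along a bridge, so it lowers $\pth(T)$ by Lemma~\ref{split}(a),(b). After
finitely many such steps no necks are left in $T_0$. Now contract the edges of
$T_0$ joining vertices of the same kind, composing in $\cP$ or $\cQ$. This
gives normal trees and does not change $\pth(T)$.
\end{proof}

In particular, $\varphi$ is onto.

\begin{definition}
The map $\lambda$ is a \emph{replacement rule} if $\varphi$ is bijective.
\end{definition}

All components are finite dimensional, so this is the same as the condition
$D\cong\cP\,\Box\,\cQ^{\op}$ of \cite[Section~6]{MV}. We assume it from now on.

\section{Quadratic duality}\label{s:dual}

We first recall the complex to be computed. Let $s$ denote suspension. The bar
construction of $D$ is $B:=\GD(sD)$, with the differential $d$ that contracts
an edge and composes the decorations at its ends. Grade $B$ by the degree of
the underlying tree. Then $B$ is a cochain complex in degrees $\ge0$, and we
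put
\[
C:=H^0(B)=\ker(d:B^0\to B^1).
\]
Cutting an internal edge in all possible ways defines a chain map $\Delta$ from
$B$ to the sum of the complexes $B(u)\otimes B(w)$ over all trees with two
vertices $u,w$. By the K\"unneth formula, $\Delta$ restricts to $C$. The
transpose of $d:B^0\to B^1$ is the presentation of the quadratic dual $D^!$ by
generators and relations \cite[Section~3.2]{Gan}. Thus, up to the usual shifts
and sign representations, $C$ is the linear dual of $D^!$, and $\Delta$ is dual
to its composition.

Put $W:=s^{-1}C$. The dg PROP generated by the cobar dual of $D^!$ is therefore
\[
\OP(D^!)=(\GP(W),\partial),
\]
where the derivation $\partial$ splits a vertex by means of $\Delta$. The space
$W(m,n)$ lies in homological degree $m+n-3$, so the homological degree of a
decorated graph is its degree as defined in Section~\ref{s:graphs}.

For $m,n\ge2$ there is exactly one two-vertex $(m,n)$-tree whose internal edge
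is a neck. Let $\delta$ be the corresponding component of $\Delta$.

\begin{proposition}\label{dual}
For $m,n\ge2$, the map $\delta:C(m,n)\to C(m,1)\otimes C(1,n)$ is bijective.
\end{proposition}

\begin{proof}
We show that the chain map $\delta:B(m,n)\to B(m,1)\otimes B(1,n)$ is onto and
has acyclic kernel. The claim follows by taking $H^0$.

Use $\varphi^{-1}$ to replace each vertex of a tree in $B$ by a decorated
normal tree, and mark the internal edges of these normal trees. We obtain
\[
B(m,n)=\bigoplus_{T,I}X_{T,I},
\]
where $T$ runs over the pure $(m,n)$-trees, $I$ runs over all sets of bridges
of $T$, and $X_{T,I}$ is a shifted copy of the space of decorations of $T$. The
original vertices are the \emph{blocks} into which $T$ falls when the internal
edges outside $I$ are cut. The differential is a sum over these edges $e$. It
joins the two blocks at $e$ and brings the result to normal form. There are
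three cases.
\begin{enumerate}
\item[(i)] If $e$ is a bridge, the joined block is already normal. We get an
isomorphism $X_{T,I}\to X_{T,I\cup\{e\}}$.
\item[(ii)] If $e$ joins vertices of the same kind, it is contracted. This
preserves $\pth(T)$ and lowers $\size(T)$, by Lemma~\ref{split}(c).
\item[(iii)] If $e$ is a neck, then $\pth(T)$ drops, by Lemma~\ref{rewrite}.
\end{enumerate}

The map $\delta$ vanishes on $X_{T,I}$ unless $T$ is an \emph{hourglass}, that
is, a tree of products whose output is the input of a tree of coproducts. This
follows from \eqref{count}. An hourglass has no bridges, and $\delta$ maps the
sum of the spaces $X_{T,\emptyset}$ over all hourglasses isomorphically onto
$B(m,1)\otimes B(1,n)$.

Conversely, suppose that $T$ has no bridges. It has vertices of both kinds, so
it has a neck. Take the maximal subtree of products containing the lower end of
this neck. Its only output is the neck, and its inputs are legs of $T$, since
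otherwise they would be bridges. The symmetric statement holds above the neck,
so $T$ is an hourglass. Hence $\ker\delta$ is the sum of those $X_{T,I}$ for
which $T$ has a bridge.

Filter $\ker\delta$ by the pair $(\pth(T),\size(T))$, ordered
lexicographically. Only the terms~(i) survive in the associated graded complex,
which is therefore a direct sum over $T$. Fix $T$ and a bridge $e$ of $T$. The
spaces $X_{T,I}$ with $e\in I$ form a subcomplex, and marking $e$ maps the sum
of the others isomorphically onto it. So the summand of $T$ is the cone of an
isomorphism, and is acyclic.
\end{proof}

\section{From graphs to layered graphs}\label{s:cancel}

Call a graph \emph{layered} if it has no mixed vertices and no necks. Let
$K\subset\OP(D^!)$ be spanned by the layered graphs. By \eqref{count}, a pure
vertex can split only into two vertices of its own kind. This creates neither
mixed vertices nor necks, so $K$ is a subcomplex.

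\begin{proposition}\label{cancel}
The inclusion $K\subset\OP(D^!)$ is a homology isomorphism.
\end{proposition}

\begin{proof}
We prove that $\OP(D^!)/K$ is acyclic. Fix the biarity and the weight, so that
only finitely many graphs occur. Filter by the pair $(\pth(G),-\size(G))$,
ordered lexicographically. By Lemma~\ref{split}, a splitting preserves this
pair if the new edge is a neck, and lowers it otherwise. So the associated
graded differential just applies $\delta$ to one mixed vertex at a time. For a
mixed vertex $v$ of biarity $(a,b)$, consider the two-term complex
\[
J(v):=\Big[\,W(a,b)\xrightarrow{\ \delta\ }W(a,1)\otimes W(1,b)\,\Big].
\]
It is acyclic by Proposition~\ref{dual}.

A neck is the only output of a product and the only input of a coproduct.
Therefore distinct necks of a graph $G$ have no vertex in common, and
contracting them creates no directed cycle. Each of them becomes a mixed
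vertex, so the result is a graph $H$ without necks. Conversely, $G$ is
recovered from $H$ by choosing which mixed vertices to split along a neck.
Every choice is allowed, since such a splitting creates no neck other than the
new edge. The graph $G$ is layered exactly when $H$ has no mixed vertex. Hence
the associated graded complex of $\OP(D^!)/K$ is
\[
\bigoplus_H\Big(\bigotimes_{v\text{ pure}}W(v)\ \otimes
\bigotimes_{v\text{ mixed}}J(v)\Big)_{\Aut(H)},
\]
where $H$ runs over the graphs with no necks and at least one mixed vertex.
Each tensor product has an acyclic factor $J(v)$. By K\"unneth and Maschke,
each summand is acyclic.
\end{proof}

\section{Minimal models}\label{s:minimal}

A \emph{minimal model} of a PROP is a homology isomorphism onto it from a dg
free PROP whose differential takes generators to decomposable elements. Our
candidate is
\[
\alpha:\OP(D^!)\longrightarrow F_1(D),
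\]
which is the identity on $W(1,2)\oplus W(2,1)=E$ and zero on the other
generators.

The complexes $B(1,n)$ form the bar construction of $\cP$. So the trees with
one output span, inside $\OP(D^!)$, the operadic cobar dual $\OO(\cP^!)$. Its
homology in degree zero is $\cP$, and $\cP$ is \emph{Koszul} when there is no
other homology \cite{GK,LV}. Likewise, the trees with one input span
$\OO(\cQ^!)$.

For dg collections $A$ and $A'$ in arities $\ge2$, define
\[
A\boxtimes A':=\bigoplus_{G\text{ normal}}
\Big(\bigotimes_{v\text{ product}}A(\In(v))\ \otimes
\bigotimes_{v\text{ coproduct}}A'(\Out(v))\Big)_{\Aut(G)}.
\]
By K\"unneth and Maschke, $H_*(A\boxtimes A')\cong H_*(A)\boxtimes H_*(A')$.

\begin{theorem}\label{main}
Let $D$ be obtained from quadratic operads $\cP$ and $\cQ$ by a replacement
rule. Then
\begin{equation}\label{formula}
H_*(\OP(D^!))\cong H_*(\OO(\cP^!))\boxtimes H_*(\OO(\cQ^!)).
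\end{equation}
If $\cP$ and $\cQ$ are Koszul, then $\alpha:\OP(D^!)\to F_1(D)$ is a minimal
model.
\end{theorem}

\begin{proof}
In a layered graph, the products and the edges between them form a forest of
rooted trees, because each product has one output and there are no directed
cycles. The same holds for the coproducts. Contracting all these trees leaves a
normal graph, and $\partial$ acts inside the trees. Thus
\[
K\cong\OO(\cP^!)\boxtimes\OO(\cQ^!)
\]
as complexes, and \eqref{formula} follows from Proposition~\ref{cancel}.

The degree zero part of $\OP(D^!)$ is $\GP(E)$. A graph of degree one has one
four-valent vertex, all others being trivalent. For $m+n=4$, the definition of
$C$ shows that $\partial$ maps $W(m,n)$ onto the space of defining relations of
$D$ in that biarity. So the boundaries in degree zero form the ideal generated
by these relations, and $\alpha$ induces $H_0(\OP(D^!))\cong F_1(D)$.

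If $\cP$ and $\cQ$ are Koszul, the right side of \eqref{formula} lies in degree
zero, so $\alpha$ is a homology isomorphism. Finally, $\partial$ takes each
generator to a sum of two-vertex graphs, which are decomposable.
\end{proof}

\begin{remark}
The degree zero part of \eqref{formula} says that
$F_1(D)\cong\cP\boxtimes\cQ$ for every replacement rule, whether or not the
operads are Koszul. For earlier factorizations of this type see \cite{EE} in
the case of Lie bialgebras, and \cite[Section~8]{Va}. Also, the trees span a
direct summand of $\OP(D^!)$, namely the dioperadic cobar dual of $D^!$. So
Gan's criterion, that $D$ is Koszul when $\cP$ and $\cQ$ are, is a consequence
of the theorem.
\end{remark}

\section{Commutative and ribbon graphs}\label{s:classical}

The operads $\mathcal{L}ie$ and $\mathcal{A}ss$ are Koszul \cite{GK}. The
compatibility conditions of Lie bialgebras and of infinitesimal bialgebras are
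replacement rules \cite[Examples~11.6 and~11.7]{FM}. So Theorem~\ref{main}
applies in both of the following cases.

\medskip\noindent
\textbf{Lie bialgebras.} Here $\cP=\cQ=\mathcal{L}ie$. By
Proposition~\ref{dual}, each $W(m,n)$ is one-dimensional, and a decoration of a
graph amounts to an orientation. The connected graphs in $\OP(D^!)$ span the
commutative graph complex of \cite[Section~7]{MV}.

\medskip\noindent
\textbf{Infinitesimal bialgebras.} Here $\cP=\cQ=\mathcal{A}ss$. By
Proposition~\ref{dual}, $W(m,n)$ is the regular representation of
$\Sigma_m\times\Sigma_n$, so a decoration also orders the inputs and the
outputs of every vertex. The connected graphs span the ribbon graph complex of
\cite[Section~7]{MV}.

\begin{corollary}
In either case, grade the complex of connected $(m,n)$-graphs with first Betti
number $g$ by the number $q$ of internal edges. Its cohomology vanishes for
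$q\ne3g-3+m+n$. For $q=3g-3+m+n$ it is the part of $F_1(D)(m,n)$ spanned by
connected graphs with first Betti number $g$.
\end{corollary}

\begin{proof}
Splitting preserves connectedness and the first Betti number, so this complex
is a direct summand of $\OP(D^!)$. A graph in it has $q+1-g$ vertices, whose
valences add up to $2q+m+n$. Its degree is therefore $3g-3+m+n-q$, and
Theorem~\ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EE}
B.~Enriquez and P.~Etingof, On the invertibility of quantization functors,
\emph{J. Algebra} \textbf{289} (2005), 321--345.

\bibitem{FM}
T.~Fox and M.~Markl, Distributive laws, bialgebras, and cohomology, in
\emph{Operads: Proceedings of Renaissance Conferences}, Contemp. Math.
\textbf{202}, Amer. Math. Soc., 1997, 167--205.

\bibitem{Gan}
W.L.~Gan, Koszul duality for dioperads, \emph{Math. Res. Lett.} \textbf{10}
(2003), 109--124; arXiv:math/0201074.

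\bibitem{GK}
V.~Ginzburg and M.~Kapranov, Koszul duality for operads, \emph{Duke Math. J.}
\textbf{76} (1994), 203--272.

\bibitem{Kh}
A.~Khoroshkin, The properad of quadratic Poisson structures is Koszul,
arXiv:2601.13921 (2026).

\bibitem{Ko}
M.~Kontsevich, e-mail message to M.~Markl, November 2002.

\bibitem{LV}
J.-L.~Loday and B.~Vallette, \emph{Algebraic Operads}, Grundlehren Math. Wiss.
\textbf{346}, Springer, 2012.

\bibitem{Ma}
M.~Markl, Distributive laws and Koszulness, \emph{Ann. Inst. Fourier}
\textbf{46} (1996), 307--323.

\bibitem{MV}
M.~Markl and A.A.~Voronov, PROPped up graph cohomology, in \emph{Algebra,
Arithmetic, and Geometry: in Honor of Yu.I.~Manin}, Vol.~II, Progr. Math.
\textbf{270}, Birkh\"auser, 2009, 249--281; arXiv:math/0307081.

\bibitem{MeVa}
S.~Merkulov and B.~Vallette, Deformation theory of representations of
prop(erad)s~I, \emph{J. reine angew. Math.} \textbf{634} (2009), 51--106;
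arXiv:0707.0889.

\bibitem{Va}
B.~Vallette, A Koszul duality for props, \emph{Trans. Amer. Math. Soc.}
\textbf{359} (2007), 4865--4943.

\end{thebibliography}

\end{document}
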